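\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\D}{{\rm d}}
\newcommand{\I}{{\rm i}}
\newcommand{\cD}{{\cal D}}
\newcommand{\n}{{\bf n}}
\newcommand{\q}{{\bf q}}
\newcommand{\kk}{{\bf k}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Non-linear conductivity of disordered metals from the diffusive to the ballistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the interaction correction to the current of a disordered two-dimensional metal to all orders in a uniform, time-dependent electric field. The result holds for any product $T\tau$ of temperature and scattering time, and the distribution function is solved for rather than assumed. One part of the cubic response is not masked by Joule heating: the anisotropy of the dc conductivity induced by a linearly polarized microwave. We obtain its dependence on $T\tau$, on the triplet amplitude $\gamma_2$ and on the Zeeman energy. The known $T_E^3/T^3$ law is the limit $T\tau\to0$. For $T\tau\gg1$ it is replaced by a parametrically larger term proportional to $(1-3\gamma_2)\tau^2T_E^3/T$, which can have either sign. After a strong pulse, the momentum relaxation rate is non-analytic in the drift velocity.
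\end{abstract}
\maketitle

Disorder and electron-electron interaction together make the conductivity of a two-dimensional metal singular at low temperature \cite{AA}. Leadbeater, Raimondi, Schwab and Castellani (LRSC) \cite{LRSC}, building on Ref.~\cite{RSC}, showed that this correction is also non-linear in a static electric field. At weak field they found
\begin{equation}
\delta\sigma=\frac{e^2}{60\pi}\,f\,\frac{T_E^3}{T^3},\qquad T_E^3=De^2E^2 ,
\label{old}
\end{equation}
where $D$ is the quasi-particle diffusion constant and $\hbar=k_B=1$. Their coefficient $f=f_2^3(\gamma_2)$ is positive, and equals $1/2$ at $\gamma_2=0$.

This result assumes a Fermi distribution and diffusive motion, $T\tau\ll1$. General distributions have been treated within the diffusive regime \cite{Nagaev,GG,SR}. The restriction on $T\tau$ is more serious, because the high-mobility samples that motivated LRSC often have $T\tau\sim1$ or larger. Zala, Narozhny and Aleiner (ZNA) \cite{ZNA,ZNA2} removed it for the linear conductivity, and their theory has been extended to smooth disorder \cite{GM} and to thermal transport \cite{CA}. To our knowledge the non-linear correction has not been calculated outside the diffusive limit.

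Here we remove both assumptions at once. Our results are as follows.
(1) Equation (\ref{master}) gives the interaction current for any $T\tau$, any uniform field ${\bf E}(t)$ and any isotropic initial distribution. It contains the results of both LRSC and ZNA.
(2) The coefficient $f$ can be defined independently of how the sample is cooled, and Eq.~(\ref{f}) gives it for all $T\tau$, $\gamma_2$ and Zeeman energies.
(3) For $T\tau\gg1$, $f=10(1-3\gamma_2)(T\tau)^2$. The effect is thus much larger than the diffusive theory predicts, and for $\gamma_2>1/3$ it has the opposite sign.
(4) After a strong pulse in the ballistic regime, the drift momentum takes over the role of temperature.

A simple picture explains the new scale. Each impurity acts as a tunnel junction between two directions of motion, $\n$ and $\n'$. A scattering event changes the later density and so creates a potential, which shifts the relative phase of the two Fermi seas joined by the junction. As in dynamical Coulomb blockade, this changes the mean current. Golubev and Zaikin used this idea for a chain of scatterers in real space \cite{GZ}. The process involves times separated by $\eta\lesssim1/T$, over which the field supplies a momentum $k=eE\eta$. The field acts on the particle-hole pair while it diffuses, which gives the parameter $Dk^2\eta\sim T_E^3/T^3$ of LRSC. It also distorts the Fermi sea over a mean free path $l$, which gives the parameter $l^2k^2\sim\tau T_E^3/T^2$. The second effect dominates for $T\tau\gg1$. The linear correction is then of order $e^2T\tau$, so one expects $f\sim(T\tau)^2$.

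For the calculation we use the model of ZNA: an isotropic Fermi liquid with velocity $v$, density of states $N_0$ per spin, and weak point-like impurities. Thus $l=v\tau$ and $D=v^2\tau/2$. Each spin channel $(J,M)$ has one amplitude $\lambda$, which is $2\gamma_J$ in the notation of LRSC. For the Coulomb singlet $\lambda=1$, and for the three triplets $\lambda=-\gamma_2=F_0^\sigma/(1+F_0^\sigma)$. A parallel magnetic field gives the renormalized Zeeman energy $\tilde\Omega_s=(1+\gamma_2)\Omega_s$. We work at one loop, to leading order in $1/E_F\tau$ and $T/E_F$. Inelastic collisions are neglected until the final discussion.

Consider the singlet first, and decouple the interaction by a field with classical and quantum Keldysh components $\phi$ and $\phi_q$. The quasiclassical Green function $\check g_\n({\bf r};t,t')$ obeys the Eilenberger equation \cite{RS,SRrev}
\begin{equation}
(\partial_t+\partial_{t'}+v\n\cdot\nabla+\I v\n\cdot\kk)\check g_\n+\I[\phi+\tfrac12\phi_q\check\tau_x,\check g_\n]=-\frac1{2\tau}[\av{\check g},\check g_\n].
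\label{eil}
\end{equation}
Here $\kk=e\int_{t'}^t{\bf E}\,\D t''$, products include time convolution, and $\av{\dots}$ is the average over $\n$. At $\phi_q=0$ the solution is $\check g=\check\tau_z+2F\check\tau_+$, where $F$ is the Fourier transform of one minus twice the occupation number. Put $h_\n(t)=\I\pi F_\n(t,t-\eta)$, with $\eta$ as a parameter. At $\phi=0$,
\begin{equation}
\partial_th=-L(\kk)h,\qquad L(\kk)=\I v\n\cdot\kk+(1-\Pi)/\tau ,
\label{kin}
\end{equation}
where $\Pi h=\av h$. Initially $h=s(\eta)$, and $s=\pi T/\sinh\pi T\eta$ for a Fermi distribution.

Let ${\bf J}[\phi,\phi_q]$ be the current given by Eq.~(\ref{eil}). The one-loop correction is the average of its second-order term, with contractions $\phi\phi_q\to\I V^R$ and $\phi_q\phi_q\to0$. There is no term of order $\phi^2$. Indeed, the singularity of $F$ at $t=t'$ does not depend on the state. At $\phi_q=0$ the equal-time limit of Eq.~(\ref{eil}) is therefore a closed Boltzmann equation, linear in $\phi$ and ${\bf E}$, for the regular part $\rho_\n=-\pi N_0F_\n(t,t)$. For the same reason the screened interaction $V^R$ is independent of ${\bf E}$ and of the distribution. Hence
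\begin{equation}
\delta{\bf j}=\I\int\D1\,\D2\;V^R(1,2)\,\frac{\delta^2{\bf J}}{\delta\phi(1)\,\delta\phi_q(2)} .
\label{loop}
\end{equation}

We remove $\phi_q$ by a direction-dependent version of the gauge rotation of Refs.~\cite{KA,ZNA}, substituting $\check g_\n\to e^{-\I\chi_\n\check\tau_x/2}\check g_\n e^{\I\chi_\n\check\tau_x/2}$. To first order in $\chi$, the collision term then contains $a=\chi_\n-\chi_{\n'}$ through
\begin{equation}
[[a\check\tau_x,\check g_{\n'}],\check g_\n]=2[a\check\tau_x,\check g_\n]+4(2a-F_\n aF_{\n'}-F_{\n'}aF_\n)\check\tau_+ ,
\label{comm}
\end{equation}
which follows by matrix multiplication. All single commutators with $\check\tau_x$ cancel if $\chi$ is the advanced solution of
\begin{equation}
-(\partial_t+v\n\cdot\nabla)\chi_\n+(\chi_\n-\av\chi)/\tau=-\phi_q .
\label{chi}
\end{equation}
Thus $\chi_\n({\bf r},t)=-\int\D2\,\phi_q(2)\,{\cal G}_\n(2)$, where ${\cal G}_\n(2)$ is the density at the point 2 due to a classical particle launched from $({\bf r},t)$ in the direction $\n$.

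The rotated function stays triangular. By Eq.~(\ref{comm}), the equation for $F_\n$ acquires the source $-(\I/2\tau)\av{2a-F_\n aF_{\n'}-F_{\n'}aF_\n}_{\n'}$, a quantum version of the Langevin source of Ref.~\cite{KS}. After $\phi_q$ has acted, $\chi$ vanishes and ${\bf J}=2ev\av{\n\rho_\n}$. The part of the spatially averaged current that enters Eq.~(\ref{loop}) therefore obeys
\begin{equation}
(1+\tau\partial_t){\bf J}=-\frac{2\I evN_0}{\pi}\int_0^\infty\!\D\eta\;\avv{\n\,a(t-\eta)\,{\rm Re}[h_\n h^*_{\n'}]} ,
\label{J}
\end{equation}
where the double bracket averages over $\n$ and $\n'$.

In Eq.~(\ref{loop}), $\phi$ acts after $\phi_q$, and hence after $t-\eta$. It therefore affects $F(t,t-\eta)$ only through the first time argument:
\begin{equation*}
\delta h_\n=-\I\int_0^\eta\D t_1\int\frac{\D^2q}{(2\pi)^2}\,e^{\I\q\cdot{\bf r}}\,\psi_\n\,\phi(\q,t-t_1).
\end{equation*}
Here $\psi$ is the solution at time $t$ of $\partial_t\psi=-L(\q+\kk)\psi$ that equals $h$ at time $t-t_1$. The contraction replaces $\phi\chi_\n$ by $-\I u_\n/2N_0$, where $u_\n=2N_0V^R{\cal G}_\n$.

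The triplet channels work in the same way, because $h$ is independent of spin and commutators drop out of the spin trace. The extra commutator of $\phi$ with $\chi$ in Eq.~(\ref{chi}) involves $\phi$ only before $\phi_q$, so it does not contribute. The Zeeman energy adds $\I M\tilde\Omega_s$ to $L$ in the equations for $\psi$ and ${\cal G}$. Let $z$ be the Laplace variable, and define
\begin{equation*}
p=z+\tau^{-1}+\I M\tilde\Omega_s,\qquad g_\n=\frac1{p+\I v\n\cdot\q},\qquad S=\av g^{-1}=\sqrt{p^2+v^2q^2}.
\end{equation*}
Then ${\cal G}_\n=g_\n/(1-1/S\tau)$ and $2N_0V^R=\lambda/(1-\lambda z\av{\cal G})$, so that
\begin{equation}
u_\n=Ug_\n,\qquad U=\frac{\lambda S}{S-\tau^{-1}-\lambda z}.
\label{u}
\end{equation}
We insert these expressions in Eq.~(\ref{J}) and interchange $\n$ and $\n'$ in the term containing $\delta h^*_{\n'}$. This gives our general result,
\begin{align}
(1+\tau\partial_t)\,\delta{\bf j}(t)&=-\frac{ev}{\pi}\sum_{J,M}\int_0^\infty\D\eta\;{\rm Im}\,{\bf Y},\nonumber\\
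{\bf Y}&=\int_0^\eta\D t_1\int\frac{\D^2q}{(2\pi)^2}\,\avv{(\n'-\n)\,h^*_{\n'}(t)\,\psi_\n\,(u_{\n'}-u_\n)},
\label{master}
\end{align}
where $u$ is taken in the time domain, at time $\eta-t_1$. The field enters to all orders through the linear equations for $h$ and $\psi$. The divergence at $\eta\to0$ is linear in ${\bf E}$ and independent of $T$, and is absorbed into the Drude parameters.

Equation (\ref{master}) simplifies in two limits. In the diffusive limit $h$ and $\psi$ are nearly isotropic and $L(\kk)\to Dk^2$. Also $u_\n=(1-\I l\n\cdot\q)u$, with $u=\lambda/[Dq^2+\I M\tilde\Omega_s+(1-\lambda)z]$. The double bracket becomes $-\I l\q\,h^*\psi u$. This is the uniform case of the formula of Schwab and Raimondi \cite{SR}. If $h$ is frozen at its equilibrium value, it is Eq.~(1) of LRSC.

In the ballistic limit, $\eta$ is short compared with $\tau$ and with the time over which $h$ varies. At $\Omega_s=0$ we may then put $\psi_\n=g_\n h_\n$ and $p=z$ in the Laplace domain. The integrand is homogeneous of degree $-2$ in $(vq,z)$, so the $q$ integral is a multiple of $\ln(vq_{\max}/z)$ plus a constant. Only the logarithm contributes at $\eta>0$. Its coefficient is fixed by large $q$, where $U\to\lambda$. With $U=\lambda$, the product $g_\n^2$ contributes nothing at $\eta>0$, while $g_\n g_{\n'}$ gives
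\begin{equation*}
\int_0^\eta\D t_1\,\delta^{(2)}\big(v\n t_1+v\n'(\eta-t_1)\big)=\frac{\delta(\theta-\theta'-\pi)}{v^2\eta},
\end{equation*}
where $\theta$ is the angle of $\n$. Only backscattering survives:
\begin{equation}
(1+\tau\partial_t)\,\delta{\bf j}=\frac{e\,(1-3\gamma_2)}{\pi^2v}\int_0^\infty\frac{\D\eta}{\eta}\;{\rm Im}\av{\n\,h_\n h^*_{-\n}} .
\label{ball}
\end{equation}
Linearizing in a static field gives the ZNA slope $\partial\sigma/\partial T=e^2\tau(1-3\gamma_2)/\pi$.

We next treat weak fields at arbitrary $T\tau$. A strictly static field is a poor way to define the cubic term. By Eq.~(\ref{kin}), $\av h$ decays at the rate $Dk^2=T_E^3\eta^2$. This is Joule heating written in the time domain, and it is the same term that dephases the diffuson of LRSC. In a steady state inelastic collisions must balance it, so they are as large as the effect sought.

We take instead ${\bf E}={\bf E}_0+{\bf E}_1\cos\Omega t$, and consider the dc current linear in ${\bf E}_0$ and quadratic in ${\bf E}_1$. That it depends on polarization was noted in Ref.~\cite{RSC}. Steady heating is isotropic and cancels in the difference between ${\bf E}_0\parallel{\bf E}_1$ and ${\bf E}_0\perp{\bf E}_1$. We define $f$ by
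\begin{equation}
\Delta\sigma\equiv\sigma_\parallel-\sigma_\perp=\frac{e^2}{30\pi}\,f\,\frac{T_E^3}{T^3},\qquad T_E^3=\tfrac12De^2E_1^2 .
\label{def}
\end{equation}
For an instantaneous law of the form (\ref{old}) the two definitions of $f$ agree.

Let $\Omega\ll T,1/\tau$, and use units $\tau=v=1$. Put $x=\I\n\cdot\kk$, $\kappa=\sqrt{1-k^2}$ and $\Lambda=1-\kappa$. The slow eigenvector of $L(\kk)$ is $m=1/(\kappa+x)$. Its eigenvalue is $\Lambda$, and $\av m=1$, $\av{m^2}=\kappa$. Since $L$ is symmetric, the adiabatic solution of Eq.~(\ref{kin}) is $h=sCm/\sqrt\kappa$, with $C=\exp(-\int^t\Lambda\,\D t')$. Therefore
\begin{equation}
{\rm Im}\,{\bf Y}=\frac{|s|^2C^2}{2\pi}\big[K_1\kk+K_{\rm a}k^2\kk+K_{\rm r}\dot\kk+\dots\big],
\label{adia}
\end{equation}
where the $K$'s are functions of $\eta$.

The retardation term $K_{\rm r}$ matters even as $\Omega\to0$. For $\kk=\kk_0+\kk_1\cos\Omega t$, the factor $C^2$ contains $-2\,\kk_0\cdot\kk_1\sin(\Omega t)/\Omega$, and the time average of its product with $\dot\kk$ is $(\kk_0\cdot\kk_1)\kk_1$. The term $k^2\kk$ has the same anisotropic average, and the omitted terms vanish as $\Omega\to0$. With $K_3=K_{\rm a}+K_{\rm r}$ and $\kk=e{\bf E}\eta$, we obtain
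\begin{equation}
\Delta\sigma=-\frac{2e^2}{\pi^2}\,T_E^3\sum_{J,M}\int_0^\infty\D\eta\;\eta^3|s(\eta)|^2K_3(\eta).
\label{anis}
\end{equation}

To find $K_1$ and $K_{\rm a}$, we Laplace transform ${\bf Y}$ at fixed $\kk$. Define
\begin{equation*}
\bar m=\frac1{\kappa-x},\qquad \tilde g=\frac1{p-\Lambda+\I\n\cdot(\q+\kk)},\qquad \tilde S=\av{\tilde g}^{-1}.
\end{equation*}
The shift by $\Lambda$ comes from $C(t-t_1)=C(t)e^{\Lambda t_1}$. The transform of $\psi$ is proportional to $\tilde g(m+\Psi)$, with $\Psi=\av{\tilde gm}/(1-1/\tilde S)$. Hence $\I\kk\cdot{\bf Y}$ is $|s|^2C^2/\kappa$ times the inverse transform of $\int U\Phi\,\D^2q/(2\pi)^2$, where
\begin{equation}
\Phi=\av{\ell\tilde gm}+\Psi\av{\ell\tilde g},\qquad \ell=\av{x\bar mg}-x\av{\bar mg}+(x+\Lambda)g .
\label{Phi}
\end{equation}
The identities $(x-\Lambda)g\tilde g=g-\tilde g$, $(x-\Lambda)m=1-m$ and $x\bar m=\kappa\bar m-1$ give
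\begin{align}
\av{\ell\tilde g}&=(\kappa\bar\alpha-1/S)/\tilde S-\bar\alpha\av{x\tilde g}+1/S-1/\tilde S+2\Lambda\beta,\nonumber\\
\av{\ell\tilde gm}&=(2\kappa\bar\alpha-1/S)\tilde\alpha-\bar\alpha/\tilde S+(1-2\Lambda)(\alpha-\tilde\alpha)+2\Lambda\beta .
\label{closed}
\end{align}
Here $\av{x\tilde g}=\kk\cdot(\q+\kk)/[\tilde S(\tilde S+p-\Lambda)]$. The averages $\alpha=\av{gm}$, $\bar\alpha=\av{g\bar m}$, $\tilde\alpha=\av{\tilde gm}$ and $\beta=\av{g\tilde g}$ are all cases of the contour integral
\begin{equation*}
\Big\langle\frac1{(p_1+\I\n\cdot\q_1)(p_2+\I\n\cdot\q_2)}\Big\rangle=\frac{p_1/S_1+p_2/S_2}{S_1S_2+p_1p_2+\q_1\cdot\q_2},\qquad S_i^2=p_i^2+q_i^2 .
\end{equation*}
Thus $\Phi$ is an explicit algebraic function, exact in $k$. To expand it we introduce
\begin{equation*}
\epsilon=k^2/2,\qquad w=1/S,\qquad \cD=1/(S-1),\qquad r=1+p/S,\qquad b=1-p/S,
\end{equation*}
and write
\begin{equation}
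S^2\Phi=A+\cD\sum_{j\ge0}(-w\cD)^jBG^j ,
\label{series}
\end{equation}
with $A=S^2\av{\ell\tilde gm}$, $B=S^3\tilde\alpha\av{\ell\tilde g}$ and $G=S(1-S/\tilde S)$. Both $B$ and $G$ are $O(k)$, so only $j\le3$ is needed through order $k^4$. Table~\ref{tab} lists the Taylor coefficients, averaged over the direction of $\q$. Their sum gives the average of $S^2\Phi$ in the form $b(\epsilon\Phi_2+\epsilon^2\Phi_4)$. Since $q\,\D q=S\,\D S$, each kernel has the Laplace transform
\begin{equation}
K_i(z)=\lambda\int_p^\infty\D S\;\frac{b\,W_i}{S-1-\lambda z},
\label{K}
\end{equation}
taken along $S=\sqrt{p^2+q^2}$. The weights are $W_{\rm a}=-(\Phi_2+\Phi_4)/4$ and
\begin{equation}
W_1=-\frac{\Phi_2}2=1+\cD+\frac{2+\cD}{2r}+\frac r4\,\cD(3+2\cD).
\label{W1}
\end{equation}
The combination $2b\cD W_1/S$ coincides term by term with the form factor $B_{xx}$ in Eq.~(2b) of Ref.~\cite{ZNA2}. We thus recover the linear theory of ZNA at every $T\tau$.

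For $K_{\rm r}$ we need the linear response to $\kk\propto e^{\nu t}$, for which $h=s[1-x/(1+\nu)]$. The transform of $\psi$ obeys $[\partial_t+z+\I M\tilde\Omega_s+L(\q+\kk)]\psi=h$, and at $\kk=0$ its resolvent is $R(z)=g+S\cD\,g\Pi g$. With $\ell_0=\av{xg}-x/S+xg$, the function $\Phi$ is replaced by
\begin{equation*}
\frac{I}{1+\nu}-\Big\langle\ell_0R(z+\nu)\,x\Big[\frac1{1+\nu}+S\cD g\Big]\Big\rangle,\qquad
I=S\cD\avv{(x_{\n'}-x_\n)\,x_{\n'}\,g_\n(g_{\n'}-g_\n)} .
\end{equation*}
Its derivative at $\nu=0$ is $-I+\av{\ell_0Rx}+\av{\ell_0R^2x(1+S\cD g)}$. The required moments are $p$-derivatives of $\av g=1/S$ and $\av{xg}=\kk\cdot\q/[S(S+p)]$, and $x^2\to-\epsilon$ on averaging over the direction of $\q$. In units of $k^2b/S^2$, the three terms give respectively
\begin{align}
-W_{\rm r}={}&\tfrac12(1+\cD)(1+1/r)+\tfrac12(1+\cD+1/r)\nonumber\\
&+w\Big[\tfrac34r+\cD\big(\tfrac54r^2-1-\tfrac1{2r}\big)+\cD^2\big(\tfrac32r^2-r-1\big)+\tfrac12\cD^3r(r-1)\Big].
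\label{Wr}
\end{align}
We add $W_{\rm a}$, and simplify with $w\cD=\cD-w$ and $b=2-r$. The result for $W_3=W_{\rm a}+W_{\rm r}$ is
\begin{align}
-4W_3={}&\frac b{r^2}\big(1+\tfrac32\cD-\tfrac12w^2\big)+\frac1r\big(2+2w-w^2+\cD+\cD^2\big)\nonumber\\
&+1+\tfrac12w+\tfrac12\cD-\tfrac92\cD^2-\cD^3+r\big(2\cD+\tfrac{11}2\cD^2+\tfrac52\cD^3-\tfrac54w\big)\nonumber\\
&-\tfrac54\,brw\cD\,(5+6\cD+2\cD^2)-\tfrac3{16}\,br^2w^2\cD\,(35+58\cD+36\cD^2+8\cD^3).
\label{W3}
\end{align}
For a Fermi distribution $s^2=2\pi T\sum_{n\ge1}z_ne^{-z_n\eta}$, with $z_n=2\pi nT$. Restoring $\tau$, Eq.~(\ref{anis}) becomes
\begin{equation}
\boxed{\;f=120\,(T\tau)^4\sum_{J,M}\sum_{n=1}^\infty z_n\,K_3'''(z_n),\qquad z_n=2\pi nT\tau .\;}
\label{f}
\end{equation}
The derivatives remove the logarithmic divergence of Eq.~(\ref{K}), so $f$ does not depend on any cut-off.

The integrand in Eq.~(\ref{K}) is rational in $S$, so $K_3$ is elementary in every channel. For the Coulomb singlet, partial fractions give, up to a quadratic polynomial in $z$,
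\begin{align}
4K_3={}&-\frac1{z^2}+\frac1{4z}+4\ln z+\Big(\frac z2+\frac{5z^2}8+\frac{15z^3}{16}\Big)\ln\frac{1+z}z-\frac{2-z}{2(2+z)^2}\ln\frac{2+2z}z\nonumber\\
&-\frac1{2+z}+\frac{269/192-2\ln2}{1+z}+\frac{(\ln2)/2-23/64}{(1+z)^2}.
\label{coul}
\end{align}

In the diffusive limit $b\simeq Dq^2\ll1$, $r\simeq2$ and $w\simeq1$, so that $W_3\to\frac32b\cD^4-\cD^3$. The same expression follows from expanding the diffuson $e^{-D(\q+\kk)^2t_1}$ of LRSC to third order. Their coefficient $f_2^3(\gamma_2)$ is therefore the correct limit of the anisotropy, although the distribution is not in fact frozen. For the singlet, Eq.~(\ref{coul}) gives
\begin{equation*}
f=\frac12-\frac{45\zeta(3)}{8\pi^3}\,T\tau+\frac{85}8(T\tau)^2+\dots
\end{equation*}
The last term is as large as the first already at $T\tau\simeq0.2$.

In the ballistic limit $w,\cD\to0$ and $W_3\to-(1+1/r+2/r^2)/4$, which tends to $-1$ at large $S$. At $\Omega_s=0$, rescaling $S$ by $z$ gives $K_3=\lambda\ln z+{\rm const}$. Equation (\ref{f}) then yields
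\begin{equation}
f=10\,(1-3\gamma_2)\,(T\tau)^2,\qquad T\tau\gg1 .
\label{fb}
\end{equation}
For $\gamma_2>1/3$, that is $F_0^\sigma<-1/4$, the anisotropy must therefore change sign as the temperature is raised.

Equation (\ref{ball}) provides an independent check of Eq.~(\ref{fb}), and extends it to any $\Omega\tau$ with $\Omega\ll T$. Write $h=s\sum_j(-\I/2)^{|j|}c_je^{\I j\theta}$ and $k_\pm=k_x\pm\I k_y$. The anisotropy is the term in $j_x+\I j_y$ proportional to $k_{1+}^2k_{0-}$, so we keep only $k_+=k_{1+}\cos\Omega t$ and $k_-=k_{0-}$. To the required order, Eq.~(\ref{kin}) gives $c_1=k_-$ and
\begin{equation*}
\dot c_0=-\tfrac14k_-(c_{-1}+k_+),\qquad \dot c_{-1}+c_{-1}=k_+c_0-\tfrac14k_-c_{-2},\qquad \dot c_{-2}+c_{-2}=k_+c_{-1}.
\end{equation*}
The right-hand side of Eq.~(\ref{ball}) is proportional to $c_0c_{-1}-c_1c_{-2}/4$, whose linear term is $c_{-1}$. The time average of its cubic term is
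\begin{equation*}
\overline{(k_++c_{-1})\,\delta c_0}-\tfrac12k_-\overline{c_{-2}}=-\frac{k_-\overline{k_+^2}}{2(1+\Omega^2)} ,
\end{equation*}
since the first product is a total derivative. At $\Omega\to0$ the factor $-1/2$ agrees with the large-$S$ limit of $W_3/W_1$. Restoring units,
\begin{equation}
\Delta\sigma=\frac{e^2}{3\pi}\,\frac{1-3\gamma_2}{1+\Omega^2\tau^2}\,\frac{\tau^2T_E^3}{T}
=\frac{(eE_1l)^2}{12\,T\,(1+\Omega^2\tau^2)}\,\frac{\partial\sigma}{\partial T}.
\label{ballfinal}
\end{equation}

Equation (\ref{ball}) can also be evaluated to all orders in the field. A short pulse that gives each electron a momentum ${\bf Q}$, with $Q\ll p_F$, produces $h_\n=s\,e^{-\I v\n\cdot{\bf Q}\eta}$. This form persists for $1/\max(T,vQ)\ll t\ll\tau$, before any appreciable heating. The angular average in Eq.~(\ref{ball}) is then $-s^2J_1(2vQ\eta)\,{\bf Q}/Q$. Dividing by the Drude current $eN_0v^2Q$, we find the rate at which the current decays:
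\begin{equation}
\frac{\tau}{\tau_Q}=1+\frac{1-3\gamma_2}{\pi E_F}\int_0^\infty\D\eta\,\Big[s^2\,\frac{J_1(2vQ\eta)}{vQ\eta}-\frac1{\eta^2}\Big].
\label{kick}
\end{equation}
Here $E_F=vp_F/2$, and the subtraction defines $\tau$ at $T=Q=0$. The integral equals $-\pi T$ at $Q=0$ and $-4vQ/3$ at $T=0$. At zero temperature, therefore,
\begin{equation*}
\frac{\tau}{\tau_Q}=1-\frac{8}{3\pi}\,(1-3\gamma_2)\,\frac{|{\bf Q}|}{p_F}.
\end{equation*}
This is the drift analogue of temperature-dependent screening \cite{GD}. Friction on a displaced Fermi sea is also the starting point of the balance-equation method \cite{LT}. Equation (\ref{kick}) gives its singular part with all four spin channels included.

The dependence on a parallel magnetic field is contained in Eq.~(\ref{f}) through $p$. In the ballistic limit with $\gamma_2>0$, rescaling $S$ by $p$ shows that $K_3'''=O(|z+\I M\tilde\Omega_s|^{-3})$. For $\tilde\Omega_s\gg T$, the channels $M=\pm1$ are thus suppressed by at least a factor $T/\tilde\Omega_s$, and $1-3\gamma_2$ in Eq.~(\ref{fb}) becomes $1-\gamma_2$. For $1/3<\gamma_2<1$ the magnetic field reverses the sign of the anisotropy.

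The anisotropy can be measured by rotating the microwave polarization at fixed power. The second form of Eq.~(\ref{ballfinal}) contains no adjustable parameter, since it relates $\Delta\sigma$ to the ballistic slope $\partial\sigma/\partial T$ of the same sample.

We close with order-of-magnitude estimates of the conditions for such a measurement. Inelastic collisions, at a rate $1/\tau_{\rm in}\ll T,1/\tau$, fix the time-averaged distribution $s$, so that $T$ is the electron temperature. They also shift the phase of the oscillating part of $C^2$ by about $1/\Omega\tau_{\rm in}$. This is negligible when $\Omega^2\tau_{\rm in}\max(\tau,1/T)\gg1$, which for $\Omega\tau\sim1$ only requires $\tau_{\rm in}\gg\tau$. We have not calculated the response at lower frequencies, where it depends on the relaxation mechanism. In continuous operation, heating limits $(eE_1l/T)^2$ to about $\tau/\tau_{\rm el\text{-}ph}$, where $\tau_{\rm el\text{-}ph}$ is the cooling time, so $\Delta\sigma$ is a small fraction of the linear correction. In the ballistic regime it still exceeds the classical anisotropy due to band curvature, $\Delta\sigma/\sigma\sim(eE_1l/E_F)^2$, by a factor of order $E_F/T$.

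\begin{table}[h]
\caption{Taylor coefficients of the terms in Eq.~(\ref{series}), divided by $b$. They follow from Eq.~(\ref{closed}) with $q^2=S^2br$ and the angular averages $(\kk\cdot\q)^2\to\epsilon q^2$, $(\kk\cdot\q)^4\to\frac32\epsilon^2q^4$. As a test value, $S=2$ and $p=1$ give $\Phi_2=-39/4$ and $\Phi_4=-42715/4608$.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
\hline\hline
 & order $\epsilon$ & order $\epsilon^2$\\ \hline
$A$ & $-2-\frac2r-\frac32wr$ & $-1+\frac b{r^2}+w\big(\frac b{r^2}+\frac2r-\frac34r\big)+w^2\big(\frac12+\frac54r-\frac54br\big)$\\
 & & $\quad+\,w^3\big(\frac32+\frac{15}4r-\frac{105}{16}br^2\big)$\\ \hline
$B$ & $-2-\frac1r-\frac52wr$ & $-1+\frac b{2r^2}+w\big(\frac b{2r^2}+\frac2r-\frac32-\frac54r\big)$\\
 & & $\quad+\,w^2\big(\frac b{2r^2}+\frac2r-\frac32-r-\frac{11}4br\big)+w^3\big(4+\frac{33}4r-\frac{279}{16}br^2\big)$\\ \hline
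$BG$ & $r$ & $1+\frac12r+w\big(4-\frac1r+\frac52r+2br\big)+w^2\big(\frac{141}8br^2-\frac72-6r\big)$\\ \hline
$BG^2$ & $0$ & $-2-r-\frac12br+w\big(1+\frac32r-\frac{33}4br^2\big)$\\ \hline
$BG^3$ & $0$ & $\frac32br^2$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
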